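\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tV}{\widetilde V}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
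\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The gradient inequality and smoothness of critical loci]
{The gradient inequality and smoothness of critical loci with constant vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp bound for the \L ojasiewicz exponent and the multiplicity of an arbitrary holomorphic function germ in terms of the monodromy of its vanishing cycles. It follows that the perverse sheaf of vanishing cycles is simple only for Morse--Bott functions. We then extend Bobadilla's conjecture to critical loci of any dimension and prove it for a class of transversal types that contains all simple singularities: if the vanishing cycles are constant, then the critical locus is smooth.
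\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of A'Campo \cite{AC73}, the cohomology of the Milnor fiber detects whether a holomorphic function $f$ has a critical point. It is much less clear whether it also detects the singularities of the critical locus $\Sigma$ of $f$. We say that $f$ has \emph{constant vanishing cycles} if the reduced cohomology groups of its Milnor fibers, with complex coefficients, form local systems on $\Sigma$. This happens when $\Sigma$ is smooth and $f$ is a $\mu$-constant family of isolated singularities along $\Sigma$. The problem considered here is the converse:
\begin{center}
\emph{if $f$ has constant vanishing cycles, is $\Sigma$ smooth?}
\end{center}

For $\dim\Sigma=1$ this is the cohomological form of a conjecture of Fern\'andez de Bobadilla, which grew out of L\^e's conjecture on surfaces with smooth normalization; see \cite{FdB06,FdB13,HM17}. In any dimension, L\^e and Massey \cite{LM06} proved smoothness when the appropriate Betti number of the Milnor fiber equals the top L\^e number, a hypothesis that already involves the multiplicity of $\Sigma$. Constancy alone makes $\Sigma$ a rational homology manifold. An argument with lowest Hodge pieces, in the spirit of \cite{Sai91,SY23}, shows that $\Sigma$ is also normal. This suffices for curves, and we claim no priority for that case. In higher dimension many singular germs have both properties \cite{Bri66}, and we know of no answer in the literature even when the transversal singularity is an ordinary double point.

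Our approach is to turn information on vanishing cycles into relations of integral dependence over the Jacobian ideal $J$. The basic case needs no hypothesis on $f$. Write $\phi_f$ for the germ of the perverse sheaf of vanishing cycles.

\begin{introtheorem}\label{intro:gradient}
Let $f\colon(\C^n,0)\to(\C,0)$ be a nonzero holomorphic germ with a critical point at $0$. Let $r$ be the degree of the minimal polynomial of the monodromy automorphism of $\phi_f$. Then $f^r$ is integral over $J^{r+1}$. Equivalently,
\[
  |f|^{r/(r+1)}\leq C\,|\nabla f|
\]
near $0$ for some constant $C$. In particular $\mult_0 f\leq r+1$.
\end{introtheorem}

Both bounds are sharp for every $r$. They show that the multiplicity is bounded, and the \L ojasiewicz exponent is bounded away from $1$, on each topological right equivalence class of germs, isolated or not. Theorem~\ref{intro:gradient} may be compared with the result of Scherk \cite{Sch80} for isolated singularities, where powers of $f$ lying in $J$ bound the size of the Jordan blocks of the monodromy. The case $r=1$ gives the following characterization.

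\begin{introtheorem}\label{intro:morse-bott}
For $f$ as above, the following are equivalent:
\begin{enumerate}
\item $f$ is Morse--Bott, that is, $f=x_1^2+\dots+x_l^2$ in suitable coordinates;
\item $f$ has constant vanishing cycles of rank one;
\item $\phi_f$ is a simple perverse sheaf;
\item the monodromy automorphism of $\phi_f$ is a scalar.
\end{enumerate}
\end{introtheorem}

This answers the question in every dimension for transversal type $A_1$. It also shows that the perverse sheaf of Donaldson--Thomas theory detects smoothness (Corollary~\ref{c:dt}).

To treat other transversal types, fix rational weights $w=(w_1,\dots,w_\rho)$ with $0<w_i<1/2$. An isolated singularity has \emph{type $w$} if it is right equivalent to
\[
  z_1^2+\dots+z_l^2+h(y_1,\dots,y_\rho)+(\text{terms of weight}>1),
\]
where $\wt y_i=w_i$, $\wt z_j=1/2$, and $h$ is weighted homogeneous of weight $1$ with an isolated critical point. These are the semiquasihomogeneous singularities, and $\rho$ is the corank.

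\begin{introtheorem}\label{intro:smooth}
Suppose that $f\colon(\C^n,0)\to(\C,0)$ has constant vanishing cycles, and that at each smooth point of $\Sigma$ the restriction of $f$ to some transversal slice has type $w$. Assume that either
\begin{enumerate}
\item $\rho\leq2$, or
\item no $w_i$ is a sum of two or more of the $w_j$, repetitions allowed.
\end{enumerate}
Then $\Sigma$ is smooth, and $f$ is a $\mu$-constant family along $\Sigma$. In particular this holds if the generic transversal singularity is of type $A$, $D$ or $E$.
\end{introtheorem}

There is no restriction on $n$ or on $\dim\Sigma$, and $\Sigma$ is not assumed to be a complete intersection. Theorems~\ref{intro:gradient} and~\ref{intro:morse-bott} are proved in Section~\ref{s:gradient}, and Theorem~\ref{intro:smooth} in Section~\ref{s:constant}. We do not settle the question for arbitrary transversal singularities. The two places where the hypotheses on the transversal type matter are discussed at the end of the paper.

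\section{Preliminaries}\label{s:prelim}

Let $X$ be a ball around $0\in\C^n$, which we shrink whenever necessary. Let $f$ be a nonzero holomorphic function on $X$ with $f(0)=0$ and $df(0)=0$. We write $(\cO,\fm)$ for the local ring $\cO_{X,0}$, $J\subset\cO$ for the ideal generated by the partial derivatives of $f$, and $\Sigma\subset f^{-1}(0)$ for the reduced critical locus.

\subsection{Integral closure}

The integral closure of an ideal $\fc$ is denoted by $\ov\fc$. We use the following criteria, see \cite{LT08,HS06}.

\begin{proposition}\label{p:closure}
Let $\fc=(g_1,\dots,g_m)\subset\cO$ and $h\in\cO$. The following are equivalent:
\begin{enumerate}
\item $h\in\ov\fc$;
\item $v(h)\geq v(\fc)$ for every discrete valuation $v$ of the fraction field of $\cO$ that is nonnegative on $\cO$;
\item $|h|\leq C\max_i|g_i|$ near $0$, for some constant $C$.
\end{enumerate}
\end{proposition}

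\subsection{Vanishing cycles}

Let $\phi_f$ be the perverse sheaf of vanishing cycles of $\C_X[n]$ and $T$ its monodromy automorphism. It is self-dual and has support $\Sigma$. The stalk of $\mathcal H^i\phi_f$ at $x$ is the reduced cohomology in degree $i+n-1$ of the Milnor fiber at $x$. All statements on $\phi_f$ refer to its germ at $0$. Thus $f$ has constant vanishing cycles if and only if each $\mathcal H^i\phi_f$ is a constant sheaf on $\Sigma$.

The next lemma combines the splitting lemma \cite{AGV} with the Thom--Sebastiani theorem \cite{Mas01}.

\begin{lemma}\label{l:split}
In suitable coordinates $f=x_1^2+\dots+x_l^2+f'(x_{l+1},\dots,x_n)$ with $f'\in\fm^3$. If $f'\neq0$, then $f'$ has critical locus $\Sigma$, and there is an isomorphism $\phi_f\simeq\phi_{f'}$ under which the monodromies differ by the factor $(-1)^l$.
\end{lemma}

\subsection{The $V$-filtration and the Hodge filtration}

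Consider the $\cD_X$-module
\[
  B\coloneqq\cO_X[\tau]\,e^{\tau f},
\]
on which vector fields act by the usual rules of differentiation. The operators $\tau$, $t\coloneqq\partial/\partial\tau$ and $s\coloneqq\tau t$ act on $B$ and commute with $\cD_X$. With $\partial_t=-\tau$, this is the direct image of $\cO_X$ under the graph embedding of $f$. Let $F_pB$ consist of the elements of degree at most $p$ in $\tau$. For $b\in F_pB$ let $\sigma_p(b)\in\cO_X$ be the coefficient of $\tau^pe^{\tau f}$. Then
\begin{equation}\label{eq:symbols}
  \sigma_{p+1}(\partial_{x_i}b)=\frac{\partial f}{\partial x_i}\,\sigma_p(b),\qquad
  \sigma_p(tb)=f\sigma_p(b),\qquad
  \sigma_{p+1}(\tau b)=\sigma_p(b).
\end{equation}

Let $(V^\alpha)_{\alpha\in\Q}$ be the Kashiwara--Malgrange filtration of $B$, and put $F_pV^\alpha=F_pB\cap V^\alpha$. The following facts are due to Kashiwara, Malgrange and Saito; see \cite{Sai88}.

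\begin{theorem}\label{t:V}
\leavevmode
\begin{enumerate}
\item $V$ is an exhaustive, discrete, decreasing filtration by $\cD_X[s]$-submodules. One has $tV^\alpha\subset V^{\alpha+1}$, $\tau V^\alpha\subset V^{\alpha-1}$ and $e^{\tau f}\in V^{>0}$. The operator $s+\alpha$ is nilpotent on $\gr_V^\alpha$, and $\tau\colon\gr_V^{\alpha+1}\to\gr_V^\alpha$ is bijective for $\alpha\neq0$.
\item The module $V^0/V^1\simeq\bigoplus_{0\leq\alpha<1}\gr_V^\alpha$ is regular holonomic. Under the Riemann--Hilbert correspondence it corresponds to $\phi_f$, and $\exp(2\pi is)$ corresponds to $T$.
\item For $\alpha>0$ one has $tF_pV^\alpha=F_pV^{\alpha+1}$. The filtration induced by $F$ on each $\gr_V^\alpha$ is good. With these filtrations, suitably shifted, $\bigoplus_{0\leq\alpha<1}\gr_V^\alpha$ underlies a graded polarizable mixed Hodge module, on which the semisimple part of $T$ acts.
\end{enumerate}
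\end{theorem}

For $\beta=p+\alpha$ with $p\in\Z_{\geq0}$ and $0\leq\alpha<1$, put $\tV^\beta\coloneqq\sigma_p(F_pV^\alpha)\subset\cO_X$. These ideals form a decreasing filtration, Saito's \emph{microlocal $V$-filtration} \cite{Sai94,Sai16}, and
\begin{equation}\label{eq:microlocal}
  \tV^\beta/\tV^{>\beta}\simeq\gr^F_p\gr_V^\alpha .
\end{equation}
The largest $\beta$ for which $\tV^\beta$ is the unit ideal at $0$ is the \emph{minimal exponent} $\ta$. It is finite because $0$ is a critical point.

\section{On the gradient inequality}\label{s:gradient}

In this section we show that elements of $V^0$ of large degree in $\tau$ give relations of integral dependence over $J$. We then produce such elements from the monodromy.

\subsection{Leading coefficients}

The first step is a form of the finite generation of the Hodge filtration; compare \cite{MP20}.

\begin{lemma}\label{l:leading}
There is an integer $c\geq0$ such that $f\sigma_p(b)\in J^{p-c}$ for all $p\geq c$ and all germs $b\in F_pV^0$ at $0$.
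\end{lemma}

\begin{proof}
Put $I_p\coloneqq\sigma_p(F_pV^1)\subset\cO$. By Theorem~\ref{t:V}(3), $F$ induces a good filtration on $V^1/V^2$, and $F_pV^2=tF_pV^1$. So there is $c$ such that
\[
  F_{p+1}V^1=F_pV^1+\sum_i\partial_{x_i}F_pV^1+tF_{p+1}V^1
\]
for $p\geq c$. By \eqref{eq:symbols} this gives $I_{p+1}=JI_p+fI_{p+1}$, and Nakayama's lemma yields $I_{p+1}=JI_p$. Hence $I_p\subset J^{p-c}$. If $b\in F_pV^0$, then $tb\in F_pV^1$, so $f\sigma_p(b)\in I_p$.
\end{proof}

\begin{proposition}\label{p:criterion}
Let $a,h\in\cO$ with $a\neq0$, and let $m\geq1$. Suppose that for each $k\geq1$ there are $h_k\in h+J^m$ and a germ $b_k\in F_{mk}V^0$ with $\sigma_{mk}(b_k)=a\,h_k^k$. Then $h\in\ov{J^m}$.
\end{proposition}

\begin{proof}
Suppose that $v(h)<m\,v(J)$ for a valuation $v$ as in Proposition~\ref{p:closure}. Then $v(h_k)=v(h)$ for all $k$. Lemma~\ref{l:leading} gives
\[
  v(fa)+k\,v(h)\geq(mk-c)\,v(J)
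\]
for large $k$. Dividing by $k$ and letting $k\to\infty$ gives a contradiction.
\end{proof}

\subsection{The minimal polynomial of the monodromy}

\begin{proof}[Proof of Theorem~\ref{intro:gradient}]
Let $P(s)$ be the monic minimal polynomial of $s$ on the germ of $V^0/V^1$. Its roots lie in $(-1,0]$, so they are pairwise distinct modulo $\Z$. By Theorem~\ref{t:V}(2) it therefore has the same degree $r$ as the minimal polynomial of $T$.

We have $P(s)V^0\subset V^1$ and $\tau V^1\subset V^0$. Thus the operator $Q\coloneqq\tau P(s)$ preserves $V^0$. By \eqref{eq:symbols} it raises the degree in $\tau$ by $r+1$ and multiplies the leading coefficient by $f^r$. Hence
\[
  b_k\coloneqq Q^ke^{\tau f}\in F_{(r+1)k}V^0,\qquad \sigma_{(r+1)k}(b_k)=f^{rk}.
\]
Proposition~\ref{p:criterion} gives $f^r\in\ov{J^{r+1}}$, which by Proposition~\ref{p:closure} is equivalent to the stated inequality. Finally let $e=\mult_0f$. The $\fm$-adic order of $J$ is $e-1$, so $re\geq(r+1)(e-1)$. This means $e\leq r+1$.
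\end{proof}

\begin{example}
For $f=x^e$ and for $f=x_1\cdots x_e$ one has $r=e-1$, so both bounds are attained. In the second case the monodromy acts trivially on the cohomology of every Milnor fiber. It is therefore essential to take the minimal polynomial on the perverse sheaf and not on its stalks.
\end{example}

\subsection{Morse--Bott functions}

Feehan \cite{Fee20} showed that a function with \L ojasiewicz exponent $1/2$ is Morse--Bott. In our situation the bound on the multiplicity is enough.

\begin{proof}[Proof of Theorem~\ref{intro:morse-bott}]
If $f$ is Morse--Bott, then $\Sigma$ is smooth and $\phi_f\simeq\C_\Sigma[\dim\Sigma]$, so (1) implies (2) and (3). Every endomorphism of a shifted constant sheaf of rank one on the connected germ $\Sigma$ is a scalar, so (2) implies (4). If $\lambda$ is a root of the minimal polynomial of $T$, then $T-\lambda$ has nonzero kernel, so (3) implies (4).

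Assume (4), and write $f=x_1^2+\dots+x_l^2+f'$ as in Lemma~\ref{l:split}. If $f'\neq0$, then the monodromy of $\phi_{f'}$ is a scalar, and Theorem~\ref{intro:gradient} gives $\mult_0f'\leq2$. This contradicts $f'\in\fm^3$. Hence $f'=0$.
\end{proof}

An oriented d-critical locus $M$ is locally the critical space of a function $f$. It carries a perverse sheaf $P_M$ that is locally isomorphic to $\phi_f$ \cite{BBDJS}. Applying Theorem~\ref{intro:morse-bott} in a chart gives the following.

\begin{corollary}\label{c:dt}
The complex space $M$ is reduced and smooth at a point $x$ if and only if the germ of $P_M$ at $x$, with complex coefficients, is simple. \qed
\end{corollary}

\section{Application to constant vanishing cycles}\label{s:constant}

From now on $f$ has constant vanishing cycles. Put $d=\dim\Sigma$ and $U=\Sigma\setminus\Sing\Sigma$. We may assume $d\geq1$. When $T$ has several eigenvalues, the operator $Q$ used above is too weak to give smoothness. We replace its powers by elements of $B$ that are defined at $0$ but are visibly in $V^0$ only along $U$.

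\subsection{Extension across the singular locus}

\begin{lemma}\label{l:generic}
The germ $\Sigma$ is irreducible, $\C_\Sigma[d]$ is its intersection complex, and $\phi_f\simeq\C_\Sigma[d]^{\oplus\mu}$ for some $\mu\geq1$. A section of $B$ near $0$ that lies in $V^0$ at all points of $U$ lies in $V^0$.
\end{lemma}

\begin{proof}
At a general point of a component of $\Sigma$ of dimension $d'$, the stalk of $\phi_f$ is nonzero and concentrated in degree $-d'$. By constancy, $\Sigma$ has pure dimension $d$ and $\phi_f\simeq\C_\Sigma[d]^{\oplus\mu}$. This complex satisfies the support condition for an intersection complex. Being self-dual, it satisfies the cosupport condition too. So $\C_\Sigma[d]$ is the direct sum of the intersection complexes of the components of $\Sigma$. Since it is indecomposable, $\Sigma$ is irreducible.

By Theorem~\ref{t:V}(1) and (2), each $\gr_V^\alpha$ with $\alpha<0$ is now a direct sum of copies of one simple $\cD_X$-module with support $\Sigma$. Thus $B/V^0$ is supported on $\Sigma$ and has no nonzero section supported on $\Sing\Sigma$.
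\end{proof}

For $0\leq\gamma<1$ put
\[
  A_\gamma\coloneqq\tV^{\ta+\gamma}/\tV^{>\ta+\gamma}.
\]
The next proposition rests on Saito's description of the lowest Hodge piece \cite{Sai91}. For $\gamma=0$ it is close to the results of \cite{SY23} on the center of minimal exponent. It needs no hypothesis on the transversal type.

\begin{proposition}\label{p:free}
The germ $\Sigma$ is normal, $A_0=\cO_\Sigma$, and each $A_\gamma$ is a free $\cO_\Sigma$-module.
\end{proposition}

\begin{proof}
Write $\ta+\gamma=p+\alpha$ as in \eqref{eq:microlocal}. Since $\gamma<1$ we have $F_{p-1}\gr_V^\alpha=0$, and so $A_\gamma=F_p\gr_V^\alpha$. The ideal of the support of a Hodge module maps $F_p$ into $F_{p-1}$ \cite[3.2.6]{Sai88}. Hence $A_\gamma$ is an $\cO_\Sigma$-module.

Let $M$ be a weight graded piece of the mixed Hodge module in Theorem~\ref{t:V}(3), and let $M_\alpha$ be its summand coming from $\gr_V^\alpha$. By Lemma~\ref{l:generic}, $M$ is the intermediate extension of a polarizable variation of Hodge structure with trivial monodromy. Choose one projective resolution $\pi\colon\widetilde\Sigma\to\Sigma$ such that all these variations are defined outside a normal crossing divisor. They then extend to $\widetilde\Sigma$, and they are constant on $\pi^{-1}(0)$ by the theorem of the fixed part \cite{Sch73}. So a neighborhood of $\pi^{-1}(0)$ is mapped into a small ball in the period domain. After shrinking $X$, the Hodge bundles of all eigenspaces are therefore trivial.

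By Saito's direct image theorem \cite{Sai88}, the direct image under $\pi$ of the extended variation is strict, and $M$ is the summand with strict support $\Sigma$ of its zeroth cohomology. These statements respect the decomposition into eigenspaces. Since $F_{p-1}M_\alpha=0$, the piece $F_p$ of the corresponding eigenspace of that zeroth cohomology is $\pi_*(\omega_{\widetilde\Sigma}\otimes E)$ for a Hodge bundle $E$, possibly zero. This sheaf is torsion free on $\Sigma$, so the summands with smaller support do not contribute to it. We conclude that $F_pM_\alpha$ is a direct sum of copies of $\pi_*\omega_{\widetilde\Sigma}$. Thus $A_\gamma$ is an iterated extension of copies of $\pi_*\omega_{\widetilde\Sigma}$.

Now $A_0$ is a nonzero quotient of $\cO_X$. Its quotient $\pi_*\omega_{\widetilde\Sigma}$ is then cyclic and torsion free, hence isomorphic to $\cO_\Sigma$. It is also a module over $\pi_*\cO_{\widetilde\Sigma}$, which forces $\pi_*\cO_{\widetilde\Sigma}=\cO_\Sigma$. All three assertions follow.
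\end{proof}

\subsection{Weighted coordinates}

For the rest of the proof we assume the hypotheses of Theorem~\ref{intro:smooth}. By Theorem~\ref{intro:morse-bott} we may assume $\rho\geq1$.

\begin{definition}
Let $(u,y,z)$ be local coordinates on $X$ at a point of $U$, with $\Sigma=\{y=z=0\}$. Give $u_i$, $y_i$, $z_i$ the weights $0$, $w_i$, $1/2$, and let $\fa_\gamma$ be the ideal generated by the monomials of weight at least $\gamma$. The coordinates are \emph{adapted} if
\[
  f\equiv z_1^2+\dots+z_l^2+h(u,y)\mod\fa_{>1},
\]
where $h$ has weight $1$ and $h(u,\cdot)$ has an isolated critical point for each $u$.
\end{definition}

\begin{lemma}\label{l:adapted}
Along $U$ the function $f$ is a $\mu$-constant family. Adapted coordinates exist at each point of $U$, and in such coordinates
\begin{equation}\label{eq:local-V}
  \tV^{\ta+\gamma}=\fa_\gamma+(\partial_yf,\partial_zf)\qquad(0\leq\gamma\leq1).
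\end{equation}
Thus, for $\gamma<1$, the sheaf $A_\gamma$ is locally the part of weight $\gamma$ of $\cO_U[y]/(\partial_yh)$, compatibly with products.
\end{lemma}

\begin{proof}
The exceptional divisor of the blowup of the Jacobian ideal is the projectivized characteristic variety of $\phi_f$ \cite{PP01}. Over $U$ this is the projectivized conormal bundle of $U$. So the derivatives of $f$ along $U$ are negligible compared with the transversal ones as one approaches $U$. It follows that, in a local family of transversal slices, $f$ has exactly one critical point on each slice. Hence the Milnor number is constant. By Varchenko's theorem \cite{Var82}, a $\mu$-constant deformation of a semiquasihomogeneous germ is induced from a deformation by terms of weight at least $1$. This gives adapted coordinates.

Since $A_0=\cO_\Sigma$, the minimal exponent is $\ta$ at all points of $\Sigma$. For an isolated singularity, $\tV^{\ta+1}$ contains the Jacobian ideal, and $\tV$ induces on the Milnor algebra the filtration that defines the spectrum \cite{JKSY22}. In the semiquasihomogeneous case the latter is the filtration by weights, shifted by $\ta$ \cite{AGV}. So \eqref{eq:local-V} holds for the restriction of $f$ to each slice. The filtration $V$ commutes with restriction to a general slice \cite{DMST06}, and by generic flatness so does $\tV$. Hence \eqref{eq:local-V} holds at general points of $U$.

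The quotient of $\cO_X$ by either side of \eqref{eq:local-V} has no nonzero section with nowhere dense support in $U$. For the left side this follows from Proposition~\ref{p:free}. For the right side the quotient is locally free over the $u$-space, since $z,\partial_yh$ is a regular sequence. So the two sides agree everywhere. The regularity of this sequence also gives the last assertion.
\end{proof}

In particular every transversal slice at a point of $U$ has type $w$. We now show that the coordinates $y$ can be chosen once and for all.

\begin{lemma}\label{l:global-y}
There are $y_1,\dots,y_\rho\in\cO$, vanishing on $\Sigma$, which at each point of $U$ can be completed to adapted coordinates $(u,y,z)$.
\end{lemma}

\begin{proof}
Write $(u,y',z)$ for local adapted coordinates. For $\gamma<1/2$, Lemma~\ref{l:adapted} says that $\tV^{\ta+\gamma}=\fa_\gamma$ and that $A_\gamma$ is the part of weight $\gamma$ of $\cO_U[y']$. It suffices to find sections of the sheaves $A_{w_i}$ near $0$ that locally on $U$ generate the algebra $\cO_U[y']$. Indeed, let $y_i\in\tV^{\ta+w_i}$ be lifts. Then $(u,y,z)$ is a coordinate system defining the same ideals $\fa_\gamma$, and it is again adapted.

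If no $w_i$ is a sum of two or more weights, then $A_{w_i}$ has the local basis $\{y'_j\mid w_j=w_i\}$. Any bases of the free modules $A_{w_i}$ will do.

The remaining case is $\rho=2$ and $w_2=mw_1$ for an integer $m\geq2$. Let $y_1$ generate $A_{w_1}$, so that we may take $y_1'=y_1$. Locally
\[
  h=y_1^{a}\bigl(c_0(y_2')^{e}+c_1y_1^m(y_2')^{e-1}+\dots\bigr),\qquad e=\lfloor1/w_2\rfloor\geq2 .
\]
Here $c_0$ is a unit, since otherwise $y_1^2$ would divide some $h(u,\cdot)$. After adding a multiple of $y_1^m$ to $y_2'$ we have $c_1=0$. This condition determines the class of $y_2'$ in $A_{w_2}$ up to a unit. It is independent of the coordinates: by Lemma~\ref{l:adapted}, the polynomial $\partial h/\partial y_2'$ generates the relations of weight $1-w_2$ between $y_1$ and $y'_2$ in $\bigoplus_\gamma A_\gamma$, and it shows whether $c_1$ vanishes. We obtain a splitting
\[
  A_{w_2}|_U=\cO_U\,y_1^m\oplus L
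\]
with $L$ a line bundle. Taking determinants shows that $L$ is trivial. A generator of $L$ extends to a section of $A_{w_2}$, because $A_{w_2}$ is free and $\Sigma$ is normal.
\end{proof}

\subsection{Splitting off the quadratic part}

Fix $y$ as in Lemma~\ref{l:global-y}, and let $Y_1,\dots,Y_\rho$ be variables of weights $w_1,\dots,w_\rho$. For $g\in\cO[Y]$ we write $g(x,y)\in\cO$ for the result of substituting $Y=y$. Let $\fb_\gamma\subset\cO_X$ be generated by the monomials in $y$ of weight at least $\gamma$. Let $\Gamma\subset[1,\infty)$ be the discrete set of weights $\geq1$ of such monomials. The coordinates $z$ need not exist globally, but the sum of their squares does, to any finite order.

\begin{lemma}\label{l:quadratic}
There are polynomials $g_\gamma\in\cO[Y]$, homogeneous of weight $\gamma$ in $Y$, for $\gamma\in\Gamma$, with the following property. Put $g_{<\gamma}=\sum_{\gamma'<\gamma}g_{\gamma'}$. For each $\gamma\in\Gamma$, at every point of $U$ close enough to $0$ there are adapted coordinates $(u,y,z)$ with
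\begin{equation}\label{eq:quadratic}
  f\equiv\sum_jz_j^2+g_{<\gamma}(x,y)\mod\fb_\gamma .
\end{equation}
Moreover, $g_1(0,Y)$ has an isolated critical point.
\end{lemma}

\begin{proof}
Start with any adapted coordinates $(u,y,z)$. Since $\partial_zf(u,y,0)\in\fb_{1/2}$, the solution $z=\zeta(u,y)$ of $\partial_zf=0$ lies in $\fb_{1/2}$. Thus $f(u,y,\zeta)\in\fb_1$. The Morse lemma with parameters $(u,y)$ now gives \eqref{eq:quadratic} for $\gamma=1$.

Suppose that \eqref{eq:quadratic} holds for $\gamma$, and let $\gamma^+$ be the next element of $\Gamma$. Put $R=f-g_{<\gamma}(x,y)$. Locally on $U$ we can write
\[
  R\equiv\sum_jz_j^2+\sum_{\wt y^a=\gamma}c_a\,y^a\mod\fb_{\gamma^+}.
\]
We claim that the restrictions $c_a|_U$ are independent of all choices. Let $K$ be generated by $\fb_\gamma$ and by the functions $\xi R$, where $\xi$ runs through the vector fields that kill $y$. Such vector fields preserve $\fb_\gamma$, so $K=(z)+\fb_\gamma$ for every choice of $z$. Hence $R\equiv\sum c_ay^a$ modulo the intrinsic ideal $K^2+\fb_{\gamma^+}$. Two choices $c_a$, $c'_a$ therefore satisfy
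\[
  \sum_a(c_a-c_a')\,y^a\in K^2+\fb_{\gamma^+}\subset(z)+\fb_{\gamma^+},
\]
which proves the claim.

The functions $c_a|_U$ glue, and they extend to $\Sigma$ by normality. Lift them to $\widetilde c_a\in\cO$ and put $g_\gamma=\sum\widetilde c_aY^a$. Since $c_a-\widetilde c_a\in(y,z)$, we have locally
\[
  R-g_\gamma(x,y)\equiv\sum_j(z_j^2+2z_je_j)\equiv\sum_j(z_j+e_j)^2\mod\fb_{\gamma^+}
\]
with $e_j\in\fb_\gamma$. Replacing $z_j$ by $z_j+e_j$ gives \eqref{eq:quadratic} for $\gamma^+$.

For $x\in U$ the polynomial $g_1(x,Y)$ is the principal part $h$, so it has an isolated critical point. Write $w_i=a_i/D$ with positive integers $a_i$ and $D$. The substitution $Y_i\mapsto Y_i^{a_i}$ turns the derivatives $\partial g_1/\partial Y_i$ into $\rho$ homogeneous forms in $\rho$ variables. Their resultant is a holomorphic function on $\Sigma$ without zeros on $U$. As $\Sing\Sigma$ has codimension at least $2$, the resultant does not vanish at $0$.
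\end{proof}

\subsection{Two relations of integral dependence}

In adapted coordinates at a point of $U$, put
\[
  \cW\coloneqq\sum_{j\geq0}\cD_X\,\tau^j\fa_j\,e^{\tau f}\subset B .
\]

\begin{lemma}\label{l:W}
We have $t^n\cW\subset V^0$.
\end{lemma}

\begin{proof}
The Milnor algebra of $h(u,\cdot)$ vanishes in weights greater than $\sum_i(1-2w_i)$, and this number is less than $n$. Together with Krull's intersection theorem this gives
\[
  \fa_{\gamma+1}=\sum_v\fa_{\gamma+\wt v}\,\partial_vf\qquad(\gamma\geq n),
\]
where $v$ runs through the coordinates $y_i$ and $z_j$. For $a\in\fa_{\gamma+\wt v}$ we have
\[
  \tau a\,(\partial_vf)\,e^{\tau f}=\partial_v(ae^{\tau f})-(\partial_va)e^{\tau f}\in\cD_X\,\fa_\gamma e^{\tau f}.
\]
By induction on $j$ it follows that $\tau^j\fa_{n+j}e^{\tau f}\subset\cD_Xe^{\tau f}\subset V^0$. On the other hand $f\in\fa_1$ and
\[
  t(a\tau^je^{\tau f})=(af\tau^j+ja\tau^{j-1})e^{\tau f}.
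\]
Hence $t^n$ maps $\tau^j\fa_je^{\tau f}$ into $\sum_i\tau^i\fa_{n+i}e^{\tau f}$. Since $t$ commutes with $\cD_X$, the lemma follows.
\end{proof}

The functions $y_i$ lie in the radical of $J$. So we can fix $\gamma_0\in\Gamma$ with $\gamma_0>1$ and $\fb_{\gamma_0-1}\subset J^2$ at $0$. Put
\[
  g\coloneqq g_{<\gamma_0},\qquad R\coloneqq f-g(x,y),\qquad
  \eta_i\coloneqq\frac{\partial g}{\partial Y_i}(x,y).
\]

\begin{proposition}\label{p:relations}
We have $R\in\ov{J^2}$ and $\eta_i\in\ov J$ for all $i$.
\end{proposition}

\begin{proof}
Given $k\geq1$, choose $\gamma\in\Gamma$ with $\gamma\geq\max(\gamma_0,2k)$. Put $R_k=f-g_{<\gamma}(x,y)$ and $\eta_{i,k}=(\partial g_{<\gamma}/\partial Y_i)(x,y)$. By the choice of $\gamma_0$ we have $R_k\equiv R$ and $\eta_{i,k}\equiv\eta_i$ modulo $J^2$.

At a point of $U$ near $0$ take coordinates as in \eqref{eq:quadratic}, and put $q=\sum_{j=1}^lz_j^2$. Then
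\[
  f=q+G(x,y),\qquad G=g_{<\gamma}+E,
\]
where $E$ is a polynomial in $Y$ with locally defined coefficients, all of whose monomials have weight at least $\gamma$. Note that $G(x,y)\in\fb_1\subset\fa_1$.

\emph{The first relation.} Define a polynomial in $\tau$ and a variable $S$ by
\[
  L_k(\tau,S)\coloneqq\Bigl(S(\partial_S+\tau)^2+\frac l2(\partial_S+\tau)\Bigr)^k\cdot1 .
\]
It has degree $2k$ in $\tau$, with leading coefficient $S^k$. For $\Delta=\frac14\sum_j\partial_{z_j}^2$ one has $\Delta^ke^{\tau q}=L_k(\tau,q)e^{\tau q}$. The element
\[
  b_k\coloneqq L_k(\tau,R_k)\,e^{\tau f}\in F_{2k}B
\]
is defined in a neighborhood of $0$. We claim that it lies in $\cW$ at the chosen point of $U$. Since $R_k-q\in\fb_\gamma\subset\fa_{2k}$, we may replace $R_k$ by $q$. The element then becomes $(\Delta^k\Phi)\Psi$, with $\Phi=e^{\tau q}$ and $\Psi=e^{\tau G(x,y)}$. For each multi-index $a$ we have
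\[
  (\partial_z^a\Phi)\,\Psi=\sum_{a'\leq a}(-1)^{|a'|}\binom a{a'}\,
  \partial_z^{a-a'}\bigl(\Phi\,\partial_z^{a'}\Psi\bigr).
\]
The derivations $\partial_{z_j}$ preserve $\fb_1$, so $\Phi\,\partial_z^{a'}\Psi\in\sum_j\tau^j\fb_1^je^{\tau f}$. This proves the claim.

By Lemmas~\ref{l:W} and~\ref{l:generic}, the germ of $t^nb_k$ at $0$ lies in $F_{2k}V^0$. Its leading coefficient is $f^nR_k^k$. Proposition~\ref{p:criterion} with $m=2$ gives $R\in\ov{J^2}$.

\emph{The second relation.} For a polynomial $P$ in $Y$ put
\[
  H_k[P]\coloneqq\bigl(e^{-\tau P}\,\partial_{Y_i}^k\,e^{\tau P}\bigr)\big|_{Y=y}.
\]
The element $b_k'\coloneqq H_k[g_{<\gamma}]\,e^{\tau f}\in F_kB$ is defined in a neighborhood of $0$, and $\sigma_k(b'_k)=\eta_{i,k}^k$. Again we claim that it lies in $\cW$ at the chosen point. The derivatives $\partial_{Y_i}^jE$ with $j\leq k$ involve only weights at least $\gamma-k/2\geq k$. So we may replace $g_{<\gamma}$ by $G$.

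Let $\xi$ be the coordinate vector field $\partial/\partial y_i$. We also let it act on functions of $(x,Y)$ through $x$ alone. The chain rule reads $\xi(\Theta|_{Y=y})=((\xi+\partial_{Y_i})\Theta)|_{Y=y}$. Since $\xi q=0$, it gives
\[
  H_k[G]\,e^{\tau f}=\sum_{j=0}^k(-1)^j\binom kj\,
  \xi^{k-j}\Bigl(e^{\tau q}\,\bigl(\xi^je^{\tau G}\bigr)\big|_{Y=y}\Bigr).
\]
In the inner bracket $\xi$ differentiates only the coefficients of $G$, and all monomials of $G$ have weight at least $1$. So the argument of $\xi^{k-j}$ lies in $\sum_{j'}\tau^{j'}\fb_1^{j'}e^{\tau f}$, which proves the claim. As before $t^nb_k'\in F_kV^0$ at $0$, and Proposition~\ref{p:criterion} with $m=1$ gives $\eta_i\in\ov J$.
\end{proof}

\subsection{Smoothness of the critical locus}

\begin{proof}[Proof of Theorem~\ref{intro:smooth}]
Apply Lemma~\ref{l:split}. If $f'=0$ we are done. Otherwise $f'$ has the same critical locus as $f$ and has constant vanishing cycles. Its transversal singularities are stably equivalent to those of $f$, so they have type $w$. We may therefore assume $f\in\fm^3$. Let $y$, $g$, $R$ and $\eta=(\eta_1,\dots,\eta_\rho)$ be as above. Then
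\begin{equation}\label{eq:gradient}
  \nabla f=\nabla R+(\nabla_xg)(x,y)+\sum_i\eta_i\nabla y_i .
\end{equation}
We show that the first two terms on the right are $o(|\nabla f|)$ as $x\to0$.

By Proposition~\ref{p:relations} we have $|R|\leq C|\nabla f|^2$ near $0$. Let $\varepsilon>0$. Since $f\in\fm^3$, the Hessian of $f$ has norm at most $\varepsilon$ on a small ball around $0$. For $x\notin\Sigma$ close enough to $0$, this ball contains the ball of radius $|\nabla f(x)|/\varepsilon$ around $x$. On the latter, $|\nabla f|\leq2|\nabla f(x)|$. Cauchy's estimate gives $|\nabla R(x)|\leq4C\varepsilon|\nabla f(x)|$. By continuity this also holds on $\Sigma$.

Next put $\|Y\|=\max_i|Y_i|^{1/w_i}$. By Lemma~\ref{l:quadratic} the polynomial $g_1(0,Y)$ has an isolated critical point. Weighted homogeneity then gives
\begin{equation}\label{eq:weighted}
  \|Y\|\leq C\max_i\|Y\|^{w_i}\Bigl|\frac{\partial g}{\partial Y_i}(x,Y)\Bigr|
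\end{equation}
for small $x$ and $Y$. All monomials of $g$ have weight at least $1$, so $|(\nabla_xg)(x,y)|\leq C\|y\|=o(|\eta|)$. Moreover $|\eta|\leq C|\nabla f|$ by Proposition~\ref{p:relations}.

Now \eqref{eq:gradient} yields, near $0$,
\begin{equation}\label{eq:final}
  |\eta|\leq C|\nabla f|\leq2C\,\Bigl|\sum_i\eta_i\nabla y_i\Bigr| .
\end{equation}
In particular $\Sigma=\eta^{-1}(0)$. By Lemma~\ref{l:global-y} the codimension of $\Sigma$ is at least $\rho$, so it equals $\rho$. Thus the map $\eta\colon(\C^n,0)\to(\C^\rho,0)$ is flat, and hence open.

Let $\lambda\in\C^\rho$ be a unit vector. By openness there is a sequence $x_\nu\to0$ for which $\eta(x_\nu)$ is a nonzero multiple of $\lambda$. Evaluating \eqref{eq:final} at $x_\nu$ and passing to the limit, we get $\sum_i\lambda_i\nabla y_i(0)\neq0$. So $y$ is a submersion at $0$. The smooth germ $y^{-1}(0)$ contains $\Sigma$ and has the same dimension, hence equals $\Sigma$. Then $U=\Sigma$, and $f$ is a $\mu$-constant family by Lemma~\ref{l:adapted}.

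Finally suppose that the generic transversal singularity is simple. The proof of $\mu$-constancy along $U$ in Lemma~\ref{l:adapted} does not use the transversal type, and $U$ is connected. So the transversal spectrum is constant on $U$. Simple singularities are exactly those whose spectrum has width less than $1$, and they are determined by their spectrum. They are weighted homogeneous of corank at most $2$ \cite{AGV}. Thus the theorem applies, under assumption (1).
\end{proof}

The hypotheses on the transversal type served two purposes. Conditions (1) and (2) of Theorem~\ref{intro:smooth} were used only in Lemma~\ref{l:global-y}, to choose the coordinates $y$ globally. Semiquasihomogeneity ensures that $g(x,Y)$ remains $\mu$-constant however its coefficients are extended from $\Sigma$ to $X$. This is what allowed us to differentiate them in Proposition~\ref{p:relations}. For a general singularity the $\mu$-constant stratum can be singular, and we do not know how to choose such an extension.

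\begin{question}
Does Theorem~\ref{intro:smooth} hold with no assumption on the transversal singularities?
\end{question}

By Proposition~\ref{p:free}, the critical locus of a counterexample would be a normal rational homology manifold of dimension at least two.

\end{document}
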